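\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{asmp}[theorem]{Assumption}

\def\d{{\mathrm d}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\FF{{\mathbb F}}
\def\GG{{\mathbb G}}
\def\PP{{\mathcal P}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\H{{\mathcal H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Law}{Law}

\begin{document}
\title[A short proof of It\^o's formula for conditional measures]
{A short proof of It\^o's formula for flows of conditional measures on semimartingales}
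\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mean-field models with common noise and jumps rely on It\^o's formula for the conditional laws of a c\`adl\`ag semimartingale, due to Guo and Zhang. This paper gives a short proof of that formula under its original hypotheses. Every increment of the functional, over a time interval or across a jump, is written exactly as the conditional mean of one function of two states. The formula then follows from one limit of Riemann sums and Fubini's theorem. The functional is never approximated, and the finite-dimensional It\^o formula is not used.

As an application, a compensated formula is obtained for semimartingales whose jumps are not summable.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{It\^o's formula}
Bellman and master equations for mean-field problems are derived from a chain rule along flows of probability measures \cite{BLPR,CD}. Common noise makes the flow random, and jumps can make it discontinuous. Guo and Zhang \cite[Theorem 2.11]{GZ} allow both. They expand $\Phi(\mu_t,Y_t)$, where $X$ and $Y$ are c\`adl\`ag semimartingales and $\mu_t=\Law(X_t|\G_t)$ for a compatible subfiltration $(\G_t)$. Their proof develops a stochastic calculus for conditional expectations of semimartingales, treats cylindrical functions, localizes, and then approximates $\Phi$ together with its derivatives.

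\subsection*{Our work}
We prove the same theorem (Theorem \ref{main}) directly. The second order Taylor formula for $\Phi(\nu,y)-\Phi(\mu,y)$ contains the signed measure $\nu-\mu$ once in its linear term and twice in its remainder. Replace these factors by differences of Dirac masses carried by two conditionally independent copies $X',X''$ of $X$. This gives a function $\Gamma$ such that, with $S=(\mu,Y,X',X'')$,
\begin{equation}\label{idea}
\Phi(\mu_u,Y_u)-\Phi(\mu_s,Y_s)=\text{the mean of $\Gamma(S_s,S_u)$ over the two copies}.
\end{equation}
We use \eqref{idea} twice. Summed along a partition, it gives in the limit the integrals in It\^o's formula and the series $\sum_s\Gamma(S_{s-},S_s)$. Applied between $s-$ and $s$, it turns that series into the jump terms of the formula.

Besides the basic properties of stochastic integrals, the proof needs only integration by parts and the Burkholder--Davis--Gundy (BDG) inequality. It uses no result from \cite{GZ} and no earlier chain rule on spaces of measures. Summability of the jumps serves only to rearrange the limit, so we also obtain a formula without that hypothesis (Corollary \ref{nonsum}).

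\subsection*{Related works}
Chain rules of this kind have been proved with particles \cite{CD}, with cylindrical functions \cite{GPW,GZ,LZ}, and by discretizing time \cite{BLPR,TTZ,FTT,TT}. Our proof is of the third kind. The idea of expanding along a partition with linear derivatives is taken from Talbi, Touzi and Zhang \cite{TTZ} and, for conditional laws, from Fadle, Talbi and Touzi \cite{FTT}, who treat continuous semimartingales.

The closest work, and the simplest earlier proof with jumps that we know, is by Talbi and Touzi \cite[Theorem 2.2]{TT}. That theorem concerns functions of the measure alone, with $p=2$, bounded derivatives, and an additional continuity condition in the $1$-Wasserstein distance. Its proof has the following parts. The classical It\^o formula is applied on each subinterval to the first order term. The second order term is split into an adapted Riemann sum and a remainder, each with its own limit theorem \cite[Lemma 2.3]{TT}. Simultaneous jumps of the copies are then examined, and the limit of the remainder is integrated back to recover the jumps of the functional.

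The present proof needs none of these parts. Keeping $\Gamma$ in one piece leaves a single error term, which is removed by telescoping. The jumps come out as values of $\Gamma$, to which \eqref{idea} applies as it stands. The process $Y$ and polynomial growth require no further argument.

Several ingredients are borrowed. The exchange of the conditional expectation with a sum over the jump times of $\mu$ appears in \cite{TT}. Treating weighted quadratic sums path by path goes back to F\"ollmer \cite{Fo}, and summing a two-point function along partitions is the viewpoint of the sewing lemma \cite{FP}. The copies are built by the Yamada--Watanabe coupling \cite{YW,Ku}, and our check of their martingale property is a condensed form of the computation for \cite[Proposition 3.3]{GZ}.

\subsection*{Notation}
\begin{itemize}
\item $|\cdot|$ is the Euclidean or Frobenius norm, $a\otimes b=(a_ib_j)_{i,j}$, and $A:B=\sum_{i,j}A_{ij}B_{ij}$. Note that $|A|\le\tr A$ if $A$ is symmetric positive semidefinite.
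\item $\PP_p(\R^d)$ carries the Wasserstein distance $W_p$. The integral of $\varphi$ against a signed measure $\pi$ is $\langle\pi,\varphi\rangle$, and $\delta_x$ is the Dirac mass at $x$.
\item $\int_0^t$ means $\int_{(0,t]}$, and $\Delta Z_s=Z_s-Z_{s-}$. The bracket $[Z,Z]$ is matrix valued. For a process $A$ with summable jumps, $A^c_t=A_t-\sum_{0<s\le t}\Delta A_s$.
\item $C$ is a deterministic constant that may change from line to line.
\end{itemize}

\section{Assumptions and main result}

Let $T>0$ and $p\in[2,\infty)$. We work on a complete filtered probability space $(\Omega,\F,\FF=(\F_t)_{t\le T},\P)$ with a subfiltration $\GG=(\G_t)_{t\le T}$ and two c\`adl\`ag $\R^d$-valued $\FF$-semimartingales $X$ and $Y$.

\subsection{Assumptions and preliminary tools}
A semimartingale $Z$ is in $\H^p$ if $Z=Z_0+M+V$, where $M$ is a local martingale, $V$ is adapted and of finite variation, $M_0=V_0=0$, and
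\[
|Z_0|+(\tr[M,M]_T)^{1/2}+\int_0^T|\d V_s|\in L^p .
\]
The BDG inequality \cite[Theorem 26.12]{Ka} states that $\sup_s|M_s|$ and $(\tr[M,M]_T)^{1/2}$ have comparable $L^r$ norms for $1\le r<\infty$. So for $Z\in\H^p$, $M$ is a martingale, $\sup_s|Z_s|\in L^p$, and $\tr[Z,Z]_T\in L^{p/2}$.

\begin{asmp}\label{semi}
(i) $X,Y\in\H^p$. \quad (ii) $\sum_{0<s\le T}(|\Delta X_s|+|\Delta Y_s|)\in L^p$.
\end{asmp}

We will use the following standard form of dominated convergence.

\begin{lemma}\label{dct}
Let $Z\in\H^p$ and $\frac1r=\frac1p+\frac1q\le1$. Let $h^n$ be adapted left-continuous processes with $h^n\to0$ pointwise and $\sup_{n,s}|h^n_s|\le\eta\in L^q$. Then $\sup_u|\int_0^uh^n_s\cdot\d Z_s|\to0$ in $L^r$.
\end{lemma}

\begin{proof}
By BDG,
\begin{equation}\label{bdg}
\Big\|\sup_u\Big|\int_0^uh^n\cdot\d Z\Big|\Big\|_{L^r}
\le C\Big\|\Big(\int_0^T|h^n|^2\,\d\tr[M,M]\Big)^{1/2}+\int_0^T|h^n|\,|\d V|\Big\|_{L^r}.
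\end{equation}
The variable on the right tends to $0$ almost surely. It is at most $\eta\,((\tr[M,M]_T)^{1/2}+\int_0^T|\d V|)$, which is in $L^r$ by H\"older's inequality.
\end{proof}

\begin{asmp}[Compatibility]\label{comp}
For every $t$, the $\sigma$-algebras $\F_t$ and $\G_T$ are independent given $\G_t$.
\end{asmp}

By Doob's description of conditional independence \cite[Proposition 6.6]{Ka}, this says that
\begin{equation}\label{doob}
\E[A|\G_T]=\E[A|\G_t]\quad\text{for all bounded $\F_t$-measurable $A$.}
\end{equation}

We abbreviate the linear derivatives $\frac{\delta\Phi}{\delta\mu}$ and $\frac{\delta^2\Phi}{(\delta\mu)^2}$ to $\Phi_1$ and $\Phi_2$.

\begin{definition}\label{class}
A function $\Phi(\mu,y)$ belongs to $C^{2,2}(\PP_p(\R^d)\times\R^d)$ if there are continuous functions $\Phi_1(\mu,y,x_1)$ and $\Phi_2(\mu,y,x_1,x_2)$ with the following properties.
\begin{itemize}
\item The derivatives below exist and are jointly continuous. With $w$ denoting the Euclidean arguments of each, they satisfy
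\begin{align*}
|\nabla_y\Phi|,\ |\nabla_{x_1}\Phi_1|,\ |\nabla_y\Phi_1|&\le C(1+|w|)^{p-1},\\
|\nabla^2_{yy}\Phi|,\ |\nabla^2_{x_1x_1}\Phi_1|,\ |\nabla^2_{x_1y}\Phi_1|,\ |\nabla^2_{x_1x_2}\Phi_2|&\le C(1+|w|)^{p-2}.
\end{align*}
\item For $\mu,\nu\in\PP_p(\R^d)$ and $y\in\R^d$, with $\mu^\lambda=(1-\lambda)\mu+\lambda\nu$,
\begin{equation}\label{taylor}
\Phi(\nu,y)-\Phi(\mu,y)=\langle\nu-\mu,\Phi_1(\mu,y)\rangle
+\int_0^1(1-\lambda)\big\langle(\nu-\mu)^{\otimes2},\Phi_2(\mu^\lambda,y)\big\rangle\,\d\lambda .
\end{equation}
Here and below the brackets act on the omitted variables $x_1,x_2$.
\end{itemize}
\end{definition}

\begin{remark}\label{normal}
This is \cite[Definition 2.9]{GZ} without two requirements that we do not need: the symmetry of $\Phi_2$ and the first order analogue of \eqref{taylor}.

Terms of $\Phi_2$ that do not depend on both $x_1$ and $x_2$ affect neither \eqref{taylor} nor the theorem below. We may therefore assume that $\Phi_2=0$ when $x_1=0$ or $x_2=0$. Integrating the bounds on the derivatives then gives $|\Phi_2|\le C(1+|w|)^p$ and $|\Phi_1|\le|\Phi_1(\mu,y,0)|+C(1+|w|)^p$. Thus both functions can be integrated against measures with a finite $p$-th moment.
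\end{remark}

\subsection{Main result}
Let $X',X''$ be conditionally independent copies of $X$ given $\G_T$, defined on an enlarged space $(\overline\Omega,\overline\F,\overline\P)$. That is, given $\F$ they are independent and each has law $\Law(X|\G_T)$. Let $\mu_t$ be the c\`adl\`ag version of $\Law(X_t|\G_t)$. These objects are constructed in Section \ref{copies}. Put
\[
\pi'_s=\delta_{X'_s}-\delta_{X'_{s-}},\qquad \pi''_s=\delta_{X''_s}-\delta_{X''_{s-}},
\]
and
\begin{equation}\label{theta}
\begin{aligned}
\Theta_s=\Big(&\tfrac12\big\langle\pi'_s\otimes\pi''_s,\Phi_2(\mu_{s-},Y_{s-})\big\rangle
+\big\langle\pi'_s,\nabla_y\Phi_1(\mu_{s-},Y_{s-})\big\rangle\cdot\Delta Y_s\\
&+\big\langle\pi'_s,\Phi_1(\mu_{s-},Y_{s-})\big\rangle\Big)\mathbf 1_{\{\mu_s=\mu_{s-}\}}.
\end{aligned}
\end{equation}

\begin{theorem}[{Guo and Zhang \cite[Theorem 2.11]{GZ}}]\label{main}
Let Assumptions \ref{semi} and \ref{comp} hold, and let $\Phi\in C^{2,2}(\PP_p(\R^d)\times\R^d)$. Almost surely, for all $t\in[0,T]$,
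\begin{equation}\label{ito}
\begin{aligned}
&\Phi(\mu_t,Y_t)-\Phi(\mu_0,Y_0)\\
&=\overline\E\bigg[\int_0^t\nabla_{x_1}\Phi_1\cdot\d(X')^c_s
+\frac12\int_0^t\nabla^2_{x_1x_1}\Phi_1:\d[X',X']^c_s\\
&\qquad\quad+\frac12\int_0^t\nabla^2_{x_1x_2}\Phi_2:\d[X',X'']^c_s
+\int_0^t\nabla^2_{x_1y}\Phi_1:\d[X',Y]^c_s+\sum_{0<s\le t}\Theta_s\,\bigg|\,\F\bigg]\\
&\quad+\int_0^t\nabla_y\Phi\cdot\d Y^c_s+\frac12\int_0^t\nabla^2_{yy}\Phi:\d[Y,Y]^c_s
+\sum_{0<s\le t}\big(\Phi(\mu_s,Y_s)-\Phi(\mu_{s-},Y_{s-})\big),
\end{aligned}
\end{equation}
where the integrands are evaluated at $(\mu,y,x_1,x_2)=(\mu_{s-},Y_{s-},X'_{s-},X''_{s-})$.
\end{theorem}

\section{Conditionally Independent Copies}\label{copies}

\subsection{Construction of the copies}
Fix decompositions $X=X_0+M+V$ and $Y=Y_0+N+U$ as in the definition of $\H^p$. The Skorokhod space $D$ of c\`adl\`ag paths $[0,T]\to\R^{2d}$ is Polish, so $(X,M)$ has a regular conditional law $Q_\omega$ given $\G_T$ \cite[Theorem 6.3]{Ka}. This requires nothing of $\Omega$ or $\G_T$. Define
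\[
\overline\Omega=\Omega\times D\times D,\qquad
\overline\P(\d\omega,\d\omega',\d\omega'')=\P(\d\omega)\,Q_\omega(\d\omega')\,Q_\omega(\d\omega''),
\]
and let $\overline\F$ be the completed product $\sigma$-algebra. Call the last two coordinates $(X',M')$ and $(X'',M'')$. Objects defined on $\Omega$ keep their names on $\overline\Omega$. Let $\overline\FF$ be the usual augmentation of the filtration generated by $\FF$, $(X',M')$ and $(X'',M'')$.

Write $\E_\omega$ for integration against $Q_\omega\otimes Q_\omega$ with $\omega$ held fixed. By Fubini's theorem,
\begin{equation}\label{fibre}
\overline\E[\xi|\F](\omega)=\E_\omega[\xi]\qquad\text{for }\xi\in L^1(\overline\P),
\end{equation}
and we always use this version. After changing $Q$ on a null set, $\E_\omega[\sup_s|X'_s|^p]<\infty$ for every $\omega$. Define $\mu_t(\omega)$ as the law of $X'_t$ under $Q_\omega$. Under $\E_\omega$, the paths $\mu$ and $Y$ are deterministic, while $X'$ and $X''$ are independent with time marginals $\mu_t$.

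\subsection{Properties of the copies}
The next proposition gives a meaning to the terms of \eqref{ito}. It is proved in Section \ref{proofcopies}.

\begin{proposition}\label{prop}
Let Assumptions \ref{semi}(i) and \ref{comp} hold.
\begin{enumerate}
\item For each $t$, $\mu_t=\Law(X_t|\G_t)$ almost surely. For each $\omega$, the path $\mu(\omega)$ is c\`adl\`ag in $\PP_p(\R^d)$, and $\mu_{t-}(\omega)$ is the law of $X'_{t-}$ under $Q_\omega$.
\item The process $Z=(Y,X',X'')$ is an $\overline\FF$-semimartingale in $\H^p$.
\end{enumerate}
\end{proposition}

\begin{remark}
The choice of enlargement does not matter. The conditional law of $(X',X'')$ given $\F$ is prescribed, and each term inside the conditional expectation in \eqref{ito} is a measurable function of $(\mu,Z)$ or a limit in probability of Riemann sums in $(\mu,Z)$. So the right side of \eqref{ito} is the same on every enlargement on which its integrals are defined.
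\end{remark}

\section{Proof of Main Result (Theorem \ref{main})}\label{proofmain}

By Proposition \ref{prop}, $S=(\mu,Z)$ is a c\`adl\`ag $\overline\FF$-adapted process in $\PP_p(\R^d)\times\R^{3d}$, and
\[
\rho:=1+\sup_{s\le T}|Z_s|\in L^p .
\]
Steps 1 and 2 do not use Assumption \ref{semi}(ii).

\subsection{Step 1: an exact formula for increments}
Take two states $a=(\mu,z)$ and $b=(\nu,z+h)$, where $z=(y,x',x'')$ and $h=(k,h',h'')$. With $\pi'=\delta_{x'+h'}-\delta_{x'}$ and $\pi''=\delta_{x''+h''}-\delta_{x''}$, define
\begin{equation}\label{gamma}
\begin{aligned}
\Gamma(a,b)={}&\Phi(\mu,y+k)-\Phi(\mu,y)+\langle\pi',\Phi_1(\mu,y+k)\rangle\\
&+\int_0^1(1-\lambda)\big\langle\pi'\otimes\pi'',\Phi_2(\mu^\lambda,y+k)\big\rangle\,\d\lambda .
\end{aligned}
\end{equation}
For $(a,b)=(S_s,S_u)$, the measures $\pi'$ and $\pi''$ are independent under $\E_\omega$, and each has mean $\mu_u-\mu_s$. So \eqref{taylor} and Fubini's theorem, justified by Remark \ref{normal}, give
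\begin{equation}\label{mean}
\E_\omega\big[\Gamma(S_s,S_u)\big]=\Phi(\mu_u,Y_u)-\Phi(\mu_s,Y_s)
\qquad\text{for all }\omega,s,u .
\end{equation}
By Proposition \ref{prop}(1), the same holds with $s-$ in place of $s$.

Next we expand $\Gamma$ in $h$. Recall from calculus that
\begin{align*}
f(x+\alpha)-f(x)&=\nabla f(x)\cdot\alpha+\int_0^1(1-u)\nabla^2f(x+u\alpha)\,\d u:\alpha\otimes\alpha,\\
\big\langle(\delta_{x+\alpha}-\delta_x)\otimes(\delta_{y+\beta}-\delta_y),g\big\rangle
&=\int_{[0,1]^2}\nabla^2_{xy}g(x+u\alpha,y+v\beta)\,\d u\,\d v:\alpha\otimes\beta .
\end{align*}
Apply the first identity to $\Phi(\mu,y+k)-\Phi(\mu,y)$ and to $\langle\pi',\Phi_1(\mu,y)\rangle$. Apply the second to $\langle\pi',\Phi_1(\mu,y+k)-\Phi_1(\mu,y)\rangle$ and to the last term of \eqref{gamma}. This gives
\begin{equation}\label{expand}
\Gamma(a,b)=H(a)\cdot h+K(a,b):h\otimes h,
\end{equation}
where $H(a)=(\nabla_y\Phi(\mu,y),\nabla_{x_1}\Phi_1(\mu,y,x'),0)$ and the only nonzero blocks of the matrix $K(a,b)$ are
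\begin{align*}
K_{yy}&=\int_0^1(1-u)\nabla^2_{yy}\Phi(\mu,y+uk)\,\d u,\\
K_{x'x'}&=\int_0^1(1-u)\nabla^2_{x_1x_1}\Phi_1(\mu,y,x'+uh')\,\d u,\\
K_{x'y}&=\int_{[0,1]^2}\nabla^2_{x_1y}\Phi_1(\mu,y+vk,x'+uh')\,\d u\,\d v,\\
K_{x'x''}&=\int_{[0,1]^3}(1-\lambda)\nabla^2_{x_1x_2}\Phi_2(\mu^\lambda,y+k,x'+uh',x''+vh'')\,\d u\,\d v\,\d\lambda .
\end{align*}
When $b=a$, these blocks are the second order integrands of \eqref{ito}:
\begin{equation}\label{diag}
\tfrac12\nabla^2_{yy}\Phi,\qquad \tfrac12\nabla^2_{x_1x_1}\Phi_1,\qquad
\nabla^2_{x_1y}\Phi_1,\qquad \tfrac12\nabla^2_{x_1x_2}\Phi_2 .
\end{equation}
The map $(\lambda,\mu,\nu)\mapsto\mu^\lambda$ is continuous for $W_p$, so $H$ and $K$ are continuous. By Definition \ref{class},
\begin{equation}\label{bounds}
|H(S_s)|\le C\rho^{p-1},\qquad |K(S_s,S_u)|\le C\rho^{p-2}\qquad\text{for all }s,u .
\end{equation}

\subsection{Step 2: passage to the limit}
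Fix $t\in(0,T]$, let $t_i=it/n$, and write $\Delta_iA=A_{t_{i+1}}-A_{t_i}$ for $0\le i<n$. Summing \eqref{mean} gives
\begin{equation}\label{tele}
\Phi(\mu_t,Y_t)-\Phi(\mu_0,Y_0)=\overline\E\Big[\sum_i\Gamma(S_{t_i},S_{t_{i+1}})\,\Big|\,\F\Big].
\end{equation}
For $s\in(t_i,t_{i+1}]$, put $\underline s=t_i$ and $\overline s=t_{i+1}$. Since $\underline s<s\le\overline s$, we have $(S_{\underline s},S_{\overline s})\to(S_{s-},S_s)$ as $n\to\infty$, for every $s\in(0,t]$. Integration by parts gives
\begin{equation}\label{ibp}
\Delta_iZ\otimes\Delta_iZ=\Delta_i[Z,Z]+\Delta_iR^n,
\end{equation}
where $R^n$ is the sum of $\int_0^\cdot(Z_{s-}-Z_{\underline s})\otimes\d Z_s$ and its transpose. Hence, by \eqref{expand},
\[
\sum_i\Gamma(S_{t_i},S_{t_{i+1}})
=\int_0^tH(S_{\underline s})\cdot\d Z_s+\int_0^tK(S_{\underline s},S_{\overline s}):\d[Z,Z]_s+e_n,
\]
where the second integral is pathwise and
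\[
e_n=\sum_iK(S_{t_i},S_{t_{i+1}}):\Delta_iR^n .
\]
The first integral converges in $L^1$ to $\int_0^tH(S_{s-})\cdot\d Z_s$, by \eqref{bounds} and Lemma \ref{dct} with $q=p/(p-1)$. The second converges in $L^1$ to $\int_0^tK(S_{s-},S_s):\d[Z,Z]_s$ by dominated convergence, as it is bounded by $C\rho^{p-2}\tr[Z,Z]_T\in L^1$.

We claim that $e_n\to0$ in $L^1$ along a subsequence. By Lemma \ref{dct} with $q=p$, the variables $r_n=\sup_{s\le t}|R^n_s|$ tend to $0$ in $L^{p/2}$. Pass to a subsequence along which $\sum_n\|r_n\|_{L^{p/2}}<\infty$. Then $r_n\to0$ almost surely and $\sup_nr_n\in L^{p/2}$. In \eqref{ibp}, $\Delta_iR^n$ is the difference of two positive semidefinite matrices, so
\[
\sum_i|\Delta_iR^n|\le\sum_i|\Delta_iZ|^2+\tr[Z,Z]_t=2\tr[Z,Z]_t+\tr R^n_t\le B,
\]
where $B=2\tr[Z,Z]_T+C\sup_nr_n\in L^{p/2}$. Thus $|e_n|\le C\rho^{p-2}B\in L^1$, and it suffices to show that $e_n\to0$ almost surely.

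Fix $\varepsilon>0$ and a sample point at which $B<\infty$ and $r_n\to0$. Like any c\`adl\`ag path, $S$ has relatively compact range and is a uniform limit of step paths with values in that range. Since $K$ is uniformly continuous on compact sets, one such path $\widetilde S$, with $m$ steps say, satisfies
\[
|K(S_s,S_u)-K(\widetilde S_s,\widetilde S_u)|\le\varepsilon\qquad\text{for all }s,u .
\]
Replacing $S$ by $\widetilde S$ changes $e_n$ by at most $\varepsilon B$. For every $n$, the indices $i$ split into at most $2m$ consecutive blocks on which $K(\widetilde S_{t_i},\widetilde S_{t_{i+1}})$ is constant. On each block, the sum of the $\Delta_iR^n$ telescopes and has norm at most $2r_n$. Therefore
\[
|e_n|\le\varepsilon B+4mC\rho^{p-2}r_n .
\]
Letting $n\to\infty$ and then $\varepsilon\to0$ proves the claim.

Conditional expectation is continuous on $L^1$, so \eqref{tele} becomes
\begin{equation}\label{compact}
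\Phi(\mu_t,Y_t)-\Phi(\mu_0,Y_0)
=\overline\E\bigg[\int_0^tH(S_{s-})\cdot\d Z_s+\int_0^tK(S_{s-},S_s):\d[Z,Z]_s\,\bigg|\,\F\bigg].
\end{equation}

\subsection{Final step: the jump terms}
It remains to rewrite \eqref{compact}. Put $\Gamma_s=\Gamma(S_{s-},S_s)$. The measure $\d[Z,Z]$ has atoms $\Delta Z_s\otimes\Delta Z_s$, and its continuous part does not charge the countably many jump times of $S$. So \eqref{expand} gives
\begin{equation}\label{atoms}
\int_0^tK(S_{s-},S_s):\d[Z,Z]_s
=\int_0^tK(S_{s-},S_{s-}):\d[Z,Z]^c_s+\sum_{0<s\le t}\big(\Gamma_s-H(S_{s-})\cdot\Delta Z_s\big).
\end{equation}
By the growth conditions and $|\Delta Z_s|\le2\rho$, each of $\Gamma_s$, $\Theta_s$ and $H(S_{s-})\cdot\Delta Z_s$ is bounded in absolute value by $C\rho^{p-1}|\Delta Z_s|$. The sum of these bounds over $s$ is integrable, by Assumption \ref{semi}(ii) and because $X'$ and $X''$ have the law of $X$. Hence the right side of \eqref{compact} equals
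\[
\overline\E\bigg[\int_0^tH(S_{s-})\cdot\d Z^c_s+\int_0^tK(S_{s-},S_{s-}):\d[Z,Z]^c_s+\sum_{0<s\le t}\Gamma_s\,\bigg|\,\F\bigg].
\]
By the definition of $H$ and by \eqref{diag}, these two integrals add up to the six integrals in \eqref{ito}. Each of the six is integrable, by \eqref{bdg} and the bounds above. The two that involve only $(\mu,Y)$ are limits of the same Riemann sums under $\FF$ and $\overline\FF$. They are therefore $\F$-measurable and leave the conditional expectation. In view of \eqref{fibre}, we are left to show that
\begin{equation}\label{jumps}
\E_\omega\Big[\sum_{0<s\le t}(\Gamma_s-\Theta_s)\Big]
=\sum_{0<s\le t}\big(\Phi(\mu_s,Y_s)-\Phi(\mu_{s-},Y_{s-})\big).
\end{equation}

Fix $\omega$ with $\E_\omega[\sum_s(|\Gamma_s|+|\Theta_s|)]<\infty$, which holds almost surely. The set
\[
J=\{s\in(0,t]:(\mu_s,Y_s)\ne(\mu_{s-},Y_{s-})\}
\]
is countable and depends on $\omega$ only.
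\begin{itemize}
\item If $s\notin J$, then $\Gamma_s=\Theta_s$. Indeed, put $\nu=\mu$ and $k=0$ in \eqref{gamma} and compare with \eqref{theta}.
\item If $s\in J$, then $\E_\omega[\Gamma_s]=\Phi(\mu_s,Y_s)-\Phi(\mu_{s-},Y_{s-})$ by \eqref{mean}. Also $\E_\omega[\Theta_s]=0$, because averaging \eqref{theta} replaces $\pi'_s$ and $\pi''_s$ by $\mu_s-\mu_{s-}$, which vanishes whenever the indicator does not.
\end{itemize}
Both sums in \eqref{jumps} thus run over $J$, and Fubini's theorem gives \eqref{jumps}, with an absolutely convergent right side. This proves \eqref{ito} almost surely for each $t$.

Finally, one null set serves for all $t$, since both sides of \eqref{ito} are right-continuous by dominated convergence under $\E_\omega$. On the left, use \eqref{mean} and $|\Gamma(S_t,S_u)|\le C\rho^{p-1}|Z_u-Z_t|$. On the right, the process under the conditional expectation is c\`adl\`ag, and its supremum is integrable by the estimates above. \qed

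\section{Proof of Results in Section \ref{copies}}\label{proofcopies}

\begin{proof}[Proof of Proposition \ref{prop}]
(1) By construction, $\mu_t=\Law(X_t|\G_T)$. Apply \eqref{doob} to $\mathbf 1_{\{X_t\in I\}}$ for all rectangles $I$ with rational corners. This shows that $\mu_t=\Law(X_t|\G_t)$ almost surely. By dominated convergence,
\[
W_p(\mu_u,\mu_t)^p\le\E_\omega\big[|X'_u-X'_t|^p\big]\to0\qquad\text{as }u\downarrow t .
\]
The same estimate with $X'_{t-}$ in place of $X'_t$ shows that $\mu_u$ tends to the law of $X'_{t-}$ as $u\uparrow t$.

(2) Let $s<t$ and let $A$ be bounded and $\F_s$-measurable. Take two bounded measurable functions on $D$ that depend only on the path up to time $s$. Let $f,g$ be their values at $(X,M)$, let $f'$ be the value of the first at $(X',M')$, and let $g''$ be the value of the second at $(X'',M'')$. Write $\widehat\xi=\E[\xi|\G_T]$. By \eqref{doob}, $\widehat A$, $\widehat f$ and $\widehat g$ have $\F_s$-measurable versions. Since $N$ and $M$ are $\FF$-martingales,
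\begin{align*}
\overline\E\big[(N_t-N_s)Af'g''\big]&=\E\big[(N_t-N_s)A\widehat f\,\widehat g\big]=0,\\
\overline\E\big[(M'_t-M'_s)Af'g''\big]&=\E\big[A\,\widehat g\;\E[(M_t-M_s)f|\G_T]\big]
=\E\big[(M_t-M_s)f\widehat A\,\widehat g\big]=0 .
\end{align*}
The case of $M''$ is symmetric. By the monotone class theorem, $N$, $M'$ and $M''$ are martingales for the filtration generated by $\FF$ and the two coordinates. Being right-continuous, they remain martingales for its usual augmentation $\overline\FF$.

The pair $(X',M')$ has the law of $(X,M)$. So $X'_0$, $\sup_s|M'_s|$ and the total variation of $X'-X'_0-M'$ are in $L^p$, and BDG gives $X'\in\H^p$. The same applies to $X''$ and to $Y=Y_0+N+U$.
\end{proof}

\section{Application to semimartingales with non-summable jumps}

Both \cite[Theorem 2.11]{GZ} and \cite[Theorem 2.2]{TT} assume summable jumps. This excludes, for example, L\'evy processes whose jump part has infinite variation, although these are in $\H^p$ as soon as they have a $p$-th moment. Formula \eqref{compact} holds for them, and it can be written in a compensated form. We keep the notation of Section \ref{proofmain}.

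\begin{corollary}\label{nonsum}
Let Assumptions \ref{semi}(i) and \ref{comp} hold, and let $\Phi\in C^{2,2}(\PP_p(\R^d)\times\R^d)$. For each $t\in[0,T]$, almost surely,
\begin{align*}
&\Phi(\mu_t,Y_t)-\Phi(\mu_0,Y_0)\\
&=\overline\E\bigg[\int_0^tH(S_{s-})\cdot\d Z_s+\int_0^tK(S_{s-},S_{s-}):\d[Z,Z]^c_s\\
&\qquad\quad+\sum_{s\in(0,t]\setminus J}\Big(\big\langle\pi'_s,\Phi_1(\mu_{s-},Y_{s-})\big\rangle
-\nabla_{x_1}\Phi_1(\mu_{s-},Y_{s-},X'_{s-})\cdot\Delta X'_s\Big)\,\bigg|\,\F\bigg]\\
&\quad+\sum_{s\in J}\Big(\Phi(\mu_s,Y_s)-\Phi(\mu_{s-},Y_{s-})-\E_\omega\big[H(S_{s-})\cdot\Delta Z_s\big]\Big),
\end{align*}
and both series converge absolutely.
\end{corollary}

\begin{proof}
Neither \eqref{compact} nor \eqref{atoms} uses Assumption \ref{semi}(ii). The terms of the series in \eqref{atoms} are bounded by $C\rho^{p-2}|\Delta Z_s|^2$, and the sum of these bounds is integrable. By Fubini's theorem and \eqref{mean}, the times $s\in J$ give the last line of the formula.

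For $s\notin J$, the term $\Gamma_s-H(S_{s-})\cdot\Delta Z_s$ is the stated summand plus $\frac12\langle\pi'_s\otimes\pi''_s,\Phi_2(\mu_{s-},Y_{s-})\rangle$. This extra term is also bounded by $C\rho^{p-2}|\Delta Z_s|^2$. Fix $\omega$ and the path of $X'$. The extra term vanishes except at the countably many jump times of $X'$. At each such time $s\notin J$, its mean over $X''$ is zero, because $\pi''_s$ has mean $\mu_s-\mu_{s-}=0$. By Fubini's theorem, the extra terms contribute nothing.
\end{proof}

\begin{remark}
The last argument also applies to the first term of \eqref{theta}. It applies to the second as well, with the jump times of $Y$ in place of those of $X'$. So \eqref{ito} remains true when $\Theta_s$ is replaced by $\langle\pi'_s,\Phi_1(\mu_{s-},Y_{s-})\rangle\mathbf 1_{\{\mu_s=\mu_{s-}\}}$. For $\Phi$ independent of $y$, this is the form obtained in \cite{TT}.
\end{remark}

\end{document}
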